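\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}_2}
\def\p{\partial}
\def\e{\varepsilon}
\def\HFV{\widehat{HFV}}
\def\Ct{\widetilde{C}}
\def\Gb{\overline{G}}
\def\Cb{\overline{C}}

\title[Acyclicity and rank of singular link Floer homology]{Acyclicity and rank\\ of singular link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Audoux's singular link Floer homology categorifies the Vassiliev extension of the Alexander polynomial. We show that, modulo $2$ and up to standard tensor factors, it is the sutured Floer homology of the exterior of a trivalent graph. We prove that it vanishes, over $\Z$, if and only if some sphere meets the link in coherently oriented double points and nowhere else. This contains the two vanishing statements conjectured by Audoux. For a link with $\ell$ components and $k$ double points, we prove that a non-zero homology has dimension at least $2^{k+\ell-1}$ over $\F$. This bound is sharp for all $k\geq2$ and $\ell\geq1$.
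\end{abstract}

\maketitle

\section*{Introduction}

A \emph{singular link} is an immersion of oriented circles in $S^3$ with finitely many rigid transverse double points. A polynomial link invariant $I$ extends to singular links by the Vassiliev relation
$$I(L_\times)=I(L_+)-I(L_-).$$
For the Alexander polynomial, B. Audoux \cite{These,Aud} lifted this relation to a mapping cone between grid complexes. The result is a bigraded group $\HFV(L)$, the \emph{singular link Floer homology}. It requires an \emph{orientation of each double point}, that is, of the plane spanned by its two tangent vectors. All our singular links carry such orientations.

Audoux's main theorem says that $\HFV$ is an invariant and that it vanishes on links with a small singular loop. The conclusion of \cite{These} proposes two further vanishing statements: for singular connected sums, and for diagrams all of whose crossings are double points oriented like the plane. It also asks about the role of the orientations and about finite type behavior. We determine all the links on which $\HFV$ vanishes, and we give a sharp lower bound for its size on the others.

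\medskip

Let $(t_1,t_2)$ be the tangent vectors at a double point, ordered as a positive basis. The \emph{left sector} is spanned by $t_2$ and $-t_1$, and the \emph{right sector} by $t_1$ and $-t_2$. Rounding off both sectors at every double point gives the Seifert smoothing $L_0$ of $L$. In the place of each double point we join the two new arcs by a short segment, called a \emph{rung}, whose left end is white and whose right end is black. We add bivalent vertices to $L_0$ so that each component carries vertices, alternately black and white. This gives a bipartite spatial graph $\Theta$, with $m$ vertices of each color. Its exterior $M_\Theta$ is a balanced sutured manifold: there is one meridional suture for each edge, $R_+$ surrounds the black vertices and $R_-$ the white ones.

Throughout, $L$ has $\ell$ components and $k$ double points. We denote by $V$ the free module with generators in bidegrees $(0,0)$ and $(-1,-1)$, and by $[\,.\,]$ and $\{\,.\,\}$ the Maslov and Alexander shifts.

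\begin{main}\label{A}
For a suitable choice of bivalent vertices, $\Theta$ has a grid diagram with a bigraded complex $\Cb$ over $\Z$, counting its empty undecorated rectangles with signs, such that
$$\HFV(L)\otimes V^{\otimes(m+k-\ell)}\ \cong\ H_*(\Cb)\otimes V^{\otimes 2k}[k]\{k\}.$$
Moreover $H_*(\Cb\otimes\F)\cong SFH(M_\Theta;\F)$, and
\begin{equation}\label{eq:dim}
\dim\HFV(L;\F)=2^{k+\ell-m}\dim SFH(M_\Theta;\F).
\end{equation}
\end{main}

A smooth sphere $S\subset S^3$ is \emph{coherent} for $L$ if
\begin{itemize}
\item[-] $S\cap L$ is a non-empty set of double points;
\item[-] at each of them, the two strands cross $S$ transversally in opposite directions;
\item[-] their left sectors all lie on the same side of $S$.
\end{itemize}
In terms of $\Theta$, such a sphere misses $L_0$ and crosses a non-empty set of rungs, once each, leaving their white ends on one side.

\begin{main}\label{B}
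The following are equivalent:
\begin{itemize}
\item[i)] $\HFV(L)=0$ with $\Z$ coefficients;
\item[ii)] $\HFV(L;\F)=0$;
\item[iii)] $L$ has a coherent sphere.
\end{itemize}
\end{main}

Both of Audoux's statements follow (Corollary \ref{cor:conj}). In the other direction, every singular knot whose chord diagram has no isolated chord has non-zero homology for some orientation of its double points (Corollary \ref{cor:chord}). So no number of double points forces acyclicity.

The finite type property of the Conway coefficients makes the Euler characteristic of $\HFV(L)$ divisible by $(1-t)^{k+\ell-1}$. The homology need not be divisible by $V^{\otimes(k+\ell-1)}$, as the trefoil with three double points shows \cite[Appendix C]{These}. Its dimension, however, is bounded below as if it were.

\begin{main}\label{C}
If $\HFV(L)\neq0$, then $\dim\HFV(L;\F)\geq2^{k+\ell-1}$. Equality occurs for all $k\geq2$ and $\ell\geq1$.
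\end{main}

For $k=0$ this inequality is due to P. Ozsv\'ath and Z. Szab\'o \cite{OSlink}. We derive it from a lower bound valid for all balanced sutured manifolds (Theorem \ref{thm:sutured}).

\medskip

Floer homologies of spatial graphs were defined by Y. Bao \cite{Bao} and by S. Harvey and D. O'Donnol \cite{HO}, who related them to the sutured Floer homology of A. Juh\'asz \cite{Ju06}. They extend the singular knot invariant of \cite{OSS}, which is different from $\HFV$. H. Kubota \cite{Kub} proved combinatorially, modulo $2$, that graph grid homology vanishes if a sphere meets the graph in one point of an edge. Our vanishing argument uses an empty block of the grid, as his does. For one double point, Theorem \ref{B} is close to known results in which Floer homology detects compressing disks \cite{AL}, split tangles \cite{LMZ} or trivial bands \cite{Wang}. For Khovanov homology, a Vassiliev extension and its vanishing on singular loops are due to N. Ito and J. Yoshida \cite{IY}.

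The proof of Theorem \ref{A} sorts the generators according to whether they contain a given point, as in \cite{MOST,OSskein}. It was suggested by the immersed curve picture of four-ended tangles \cite{Zib}, but does not use it. The final count in the proof of Theorem \ref{thm:sutured} is an elementary form of the multigraded rank bounds of commutative algebra \cite{BD}.

Section \ref{sec:grids} rewrites Audoux's complex with matrices. Sections \ref{sec:split}, \ref{sec:acyclic} and \ref{sec:rank} prove the three theorems in turn. We use the invariance of $\HFV$ \cite{Aud} to choose convenient grids.

\section{Singular grid complexes}\label{sec:grids}

\subsection{Standard grids}\label{par:standard}

We use singular grids with $n$ rows, each containing one $O$ and one $X$. There are $k$ singular columns. Such a column has four decorations $d_1,\dots,d_4$, numbered from bottom to top. The strands $d_1d_3$ and $d_2d_4$ are bent to the right and meet in one double point. Vertical strands run from $X$ to $O$ and pass over the horizontal ones.

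We call a grid $G$ for $L$ \emph{standard} if
\begin{itemize}
\item[-] in each singular column, $(d_1,d_2,d_3,d_4)=(X,O,O,X)$, and $d_1$, $d_2$ lie in adjacent rows;
\item[-] no row contains decorations of two singular columns;
\item[-] each double point is oriented like the plane.
\end{itemize}
The half-strands leading to $d_4,d_3,d_2,d_1$ leave the double point in counterclockwise order. So the left sector lies between $d_1$ and $d_2$, and the right one between $d_3$ and $d_4$.

Every $L$ has a standard grid. Take a diagram and turn over the double points whose orientation is not the planar one. Move a neighborhood of each double point into the above position, and approximate the rest by horizontal and vertical segments in general position.

\subsection{Collapsed grids}

For each singular column, merge the rows of $d_1$ and $d_2$ and replace these two decorations by a single one, denoted by $P$. We obtain a square grid $\Gb$ of size $m=n-k$. Each of its rows and columns contains one $O$, one $X$ and at most one $P$. An $O$ and an $X$ may share a square.

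Put a white vertex under each row of $\Gb$ and a black vertex above each column, and draw through each decoration an edge joining the vertices of its row and column. This graph is $\Theta$. Indeed, a merged row carries the arc which rounds off the left sector, and the segment $d_4d_3$ is the arc which rounds off the right sector. The edge through $P$ joins them along the column, over all horizontal strands, and so it is the rung.

\subsection{The differential}

Cut each singular column of $G$ in two by a vertical line $\lambda$, and regard the resulting $(n\times n)$--grid as a torus. A \emph{state} is a set of $n$ dots at intersections of grid lines, one on each line. A rectangle from a state $x$ to a state $y$ has its south-west and north-east corners in $x$. It therefore moves a dot \emph{down} its right side and a dot \emph{up} its left side. It is \emph{empty} if its interior misses $x$. We fix a sign assignment $\e$ \cite{MOST}. The composites of two empty rectangles from $x$ to $z\neq x$ come in pairs with the same domain and opposite signs. Those from $x$ to $x$ are the rows, with sign $+1$, and the columns, with sign $-1$, each occurring once.

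Let $E=\Z e_0\oplus\Z e_1$. The vector $e_0$ stands for the positive resolution of a singular column, in which $d_1,d_3$ lie to the left of $\lambda$ and $d_2,d_4$ to its right. The vector $e_1$ stands for the negative one, in which the sides are exchanged. The complex $\Ct(G)$ is spanned by the elements $x\otimes e$, where $x$ is a state and $e\in E^{\otimes k}$. Its differential counts empty undecorated rectangles, pentagons and hexagons \cite[Appendix B]{These}. Such a polygon is an empty rectangle with, possibly, a peak on each vertical side. In a standard grid a peak lies on a line $\lambda$, between $d_3$ and $d_4$. The dot which passes it switches that column from $e_0$ to $e_1$. The sign is that of the rectangle, reversed if there is a peak on the left side. By \cite[Section III.1]{These} and \cite[Section 3]{Aud}, over $\Z$ as well as over $\F$,
\begin{equation}\label{eq:tilde}
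H_*\big(\Ct(G)\big)\cong\HFV(L)\otimes V^{\otimes(n-\ell)}.
\end{equation}

We encode this count by matrices, and deform it by giving a variable $u_d$ to each decoration $d$. In a singular column we write $u_i=u_{d_i}$. Let $\pi_0,\pi_1$ be the coordinate projections of $E$, and let $\nu(e_0)=e_1$, $\nu(e_1)=0$. A dot moving along $\lambda$ acts on the corresponding factor $E$ as follows, the operators being composed in the order in which they are met:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
\text{passing}&\text{downward}&\text{upward}\\ \hline
d_i,\ i=1,3& u_i\pi_0+\pi_1&\pi_0+u_i\pi_1\\
d_i,\ i=2,4& \pi_0+u_i\pi_1&u_i\pi_0+\pi_1\\
\text{the peak}&1+\nu&1-\nu
\end{array}
\end{equation}
The \emph{weight} $w(\rho)$ of a rectangle is the product of these operators over its sides which lie on lines $\lambda$, and of the variables of the decorations it covers in all other columns. Set
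$$\p_u(x\otimes e)=\sum_{\rho\colon x\to y\ \text{empty}}\e(\rho)\,y\otimes w(\rho)e .$$
When all variables are zero, this is the differential $\p$ of $\Ct(G)$. The definition makes sense with any number of decorations in the non-singular columns, and we allow this in the next lemma.

\begin{lemme}\label{lem:square}
If $u_3=u_4=0$ in every singular column, then
$$\p_u^2=\sum_{\text{rows}}\ \prod_{d\in\text{row}}u_d\ -\sum_{\substack{\text{non-singular}\\ \text{columns}}}\ \prod_{d\in\text{column}}u_d .$$
\end{lemme}

\begin{proof}
In each line of \eqref{eq:table}, the product of the two operators in either order is the scalar $u_i$, or $1$ for the peak. This is also the contribution of a rectangle which crosses the whole column at that height. After cancelling any backtracking of the dots in this way, the weight of a composite of two rectangles depends only on its domain and its initial state. Hence only rows and columns contribute to $\p_u^2$.

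The two halves of a singular column have the same sign. Their weights are those of a full turn downward and a full turn upward along $\lambda$. Passing $d_4$, the peak and $d_3$ downward gives $\pi_1(1+\nu)\pi_0=\nu$, and passing them upward gives $-\nu$. If the dot starts between $d_4$ and $d_1$, between $d_1$ and $d_2$, or between $d_2$ and $d_3$, the downward turn gives respectively $u_2\nu$, $u_1u_2\nu$ or $u_1\nu$, and the upward turn gives the opposite. If it starts between $d_3$ and $d_4$, each turn contains a diagonal operator placed between $\pi_0$ and $\pi_1$, and is zero. So the two halves cancel.
\end{proof}

\section{From singular links to graphs}\label{sec:split}

\subsection{A filtration}

In the $j^{\text{th}}$ singular column, let $p_j\in\lambda$ be the grid point between $d_1$ and $d_2$. When $u_1=u_2=0$, table \eqref{eq:table} shows that a dot leaving $p_j$ first applies $\pi_1$, and that a dot arriving at $p_j$ last applies $\pi_0$. In particular, no dot passes through $p_j$.

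Let $C_j\subset\Ct(G)$ be spanned by the $x\otimes e$ such that $p_1,\dots,p_j\in x$ and the first $j$ factors of $e$ are $e_0$. This is a subcomplex, whatever the decorations and variables in the other columns are. We have $C_0=\Ct(G)$.

\begin{prop}\label{prop:split}
For $1\leq j\leq k$, there is a bigraded quasi-isomorphism from $C_j\otimes V^{\otimes2}[1]\{1\}$ to $C_{j-1}$.
\end{prop}

The proof occupies this subsection and the next two. We work in $C=C_{j-1}$, write $p=p_j$, and only mention the $j^{\text{th}}$ factor $E$. As a module,
$$C=A\oplus N\oplus B.$$
Here $A=C_j$ and $B$ are spanned by the $x\otimes e_0$ and the $x\otimes e_1$ with $p\in x$, and $N$ corresponds to the states which do not contain $p$. By the above, $A\subset A\oplus N\subset C$ are subcomplexes. We give $N$ and $B$ the quotient differentials.

\subsection{The middle term}

In $N$, the dot on $\lambda$ stays in the arc which goes up from $d_2$, around the torus, to $d_1$. Along this arc we use the following bases of $E$:
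$$
\begin{array}{c|c|c|c|c}
&d_2\text{ to }d_3&d_3\text{ to the peak}&\text{the peak to }d_4&d_4\text{ to }d_1\\ \hline
f_\uparrow&e_0&e_0&e_0-e_1&-e_1\\
f_\downarrow&e_1&e_0+e_1&e_0&e_0
\end{array}
$$
By \eqref{eq:table}, passing the peak in either direction preserves both vectors. Passing $d_3$ or $d_4$ upward preserves $f_\uparrow$ and kills $f_\downarrow$. Passing them downward preserves $f_\downarrow$ and kills $f_\uparrow$. Thus $N=N_\uparrow\oplus N_\downarrow$ as a complex.

Now keep the variables $u_1,u_2$ of our column, set all others to zero, and write
$$\p_u=\p+u_1H_1+u_2H_2+u_1u_2H_{12}.$$
Lemma \ref{lem:square} gives $\p_u^2=0$, so $H_1$ and $H_2$ anti-commute with $\p$.

If $p\in x$, an empty rectangle from $x$ can involve $u_1$ or $u_2$ only by moving the dot $p$. So $H_2|_A$ counts the rectangles with south-west corner $p$, and takes values in $N_\uparrow$. Likewise $H_1|_A$ counts those with north-east corner $p$, and takes values in $N_\downarrow$.

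\begin{lemme}\label{lem:middle}
The maps $H_2\colon A\to N_\uparrow$ and $H_1\colon A\to N_\downarrow$ are quasi-isomorphisms.
\end{lemme}

\begin{proof}
Replace our singular column by two non-singular ones. Put $d_1,\dots,d_4$ in the left one. In the right one put a single new decoration $d$, in the row of $d_1$. Three of the four squares at $p$ are now decorated, the exception being the north-east one. With all variables zero, and with the conditions defining $C_{j-1}$ still imposed, the complex of this grid is therefore the mapping cone of $H_2\colon A\to N_\uparrow$.

Let $\delta$ be its differential. Give $d$ a variable $u$, and let $\delta+uH$ be the deformed differential. By Lemma \ref{lem:square}, its square is $-u$. Hence $\delta H+H\delta=-1$ and the cone is acyclic.

For $H_1$, put $d_1,\dots,d_4$ in the right column and $d$ in the left one, in the row of $d_2$, and argue in the same way.
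\end{proof}

\subsection{The last term}

\begin{lemme}\label{lem:last}
For $p\in x$, the component of $H_1H_2(x\otimes e_0)$ in $B$ is $x\otimes e_1$.
\end{lemme}

\begin{proof}
The first rectangle moves the dot up from $p$. The second brings it back to $p$ and passes $d_1$, so it also moves it up. The two rectangles then have the same four corners and form a vertical annulus to the right of $\lambda$. Both are empty exactly when this annulus has width one. Its sign is $-1$, and the coefficient of $u_1u_2$ in its weight is $-\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Consider
$$A^{\oplus4}\longrightarrow C,\qquad(a_0,a_1,a_2,a_3)\longmapsto a_0+H_1a_1+H_2a_2+H_1H_2a_3 .$$
It is a chain map once the differential of the two middle summands is multiplied by $-1$. It sends the filtration $A\subset A^{\oplus3}\subset A^{\oplus4}$ to $A\subset A\oplus N\subset C$. By Lemmas \ref{lem:middle} and \ref{lem:last}, it is a quasi-isomorphism on the three graded pieces, hence a quasi-isomorphism.

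A polygon containing $a$ decorations $O$ and $b$ decorations $X$ has bidegree $(2a-1,a-b)$ \cite[Chapter II]{These}. So $H_1$ has bidegree $(-1,-1)$ and $H_2$ has bidegree $(1,1)$. The four shifts are those of $V^{\otimes2}[1]\{1\}$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Set $\Cb=C_k$. Erasing the two grid lines through each $p_j$ identifies its generators with the states of $\Gb$. Its differential counts the empty undecorated rectangles of $\Gb$, each with a sign. Proposition \ref{prop:split} and \eqref{eq:tilde} give the first isomorphism, since $n=m+k$. The complexes are free, so it also holds over $\F$.

Remove from the torus of $\Gb$ a small disk around each decoration. With the horizontal and vertical circles, this is a sutured Heegaard diagram for $M_\Theta$. A periodic domain is a combination of rows and columns which vanishes at the decorations. Every row and column contains exactly one $O$, so such a domain has total area zero. Hence the diagram is admissible. Its interior regions are squares, so its differential modulo $2$ counts empty rectangles, as in \cite{MOS} and \cite[Theorem 6.6]{HO}. This gives the second isomorphism, and \eqref{eq:dim} follows. \qed

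\section{Acyclicity}\label{sec:acyclic}

In Theorem \ref{B}, i) implies ii) by the universal coefficient theorem. We prove that iii) implies i), and then that ii) implies iii).

\subsection{A grid with an empty block}

Let $S$ be a coherent sphere, containing $s$ double points. Move it to the plane lying over the line $y=-x$, with the left sectors on the south-west side. Slide these double points over $(1,-1),\dots,(s,-s)$, and turn them so that they are flat and oriented like the plane of projection. Push the part of $L$ on the south-west side into the quadrant $x,y<0$, except for two close horizontal segments leading to each of these points. Push the other part into the quadrant $x,y>0$, except for two close vertical segments leading to each of them.

Each of the $s$ points is now drawn as a standard singular column, with $d_1,d_2$ in the south-east quadrant and $d_3,d_4$ in the north-east one. Complete this to a standard grid $G$, working inside the south-west and north-east quadrants as in \S\ref{par:standard}.

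The axes cut $\Gb$ into four blocks. The north-west block has no decoration. The south-east block contains $s\geq1$ decorations $P$ and no other. Each row and column contains one $O$, so the south-west and north-east blocks are squares. Let $a$ and $m-a$ be their sizes, with $1\leq a\leq m-1$.

\begin{lemme}\label{lem:weight}
There is a real function $\omega$ on the squares of $\Gb$ which sums to zero on each row and each column, vanishes on the north-west block, and is positive on all other undecorated squares.
\end{lemme}

\begin{proof}
On the south-east block, take $\omega=1$ except on one decorated square, whose value is chosen to make the total zero. Cancel each row sum of this block by spreading its opposite evenly over the same row of the south-west block. The columns of the south-west block then sum to zero. Cancel the column sums in the same way, using the north-east block. Finally, add a large constant $c$ on all squares of the two diagonal blocks, and subtract $ca$, respectively $c(m-a)$, at each of their $O$'s.
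\end{proof}

\subsection{Coherent spheres imply acyclicity}

Two domains between the same states differ by a combination of rows and columns. So there is a function $F$ on states with $F(x)-F(y)=\omega(\rho)$ for every rectangle $\rho$ from $x$ to $y$. By Lemma \ref{lem:weight}, it filters $\Cb$, and the graded differential counts exactly the empty rectangles contained in the north-west block. It is enough to prove that this graded complex is acyclic.

The closed north-west block meets $a+1$ vertical lines and misses only $a-1$ horizontal lines. Hence it contains at least two dots of every state. The graded complex splits according to the dots outside the closed block. A summand is generated by all the arrangements of $b\geq2$ dots on $b$ given vertical lines and $b$ given horizontal lines of the block, that is, by the permutations of $b$ letters.

An empty rectangle raises the number of inversions by one. Filter the summand by the number of inversions other than the pair formed by the two leftmost dots. A rectangle preserves this number only if it inverts that pair. It must then have both of these dots as corners: otherwise it would lift the first dot above the second, and contain the second in its interior. Conversely, the rectangle spanned by the two leftmost dots is empty. The new graded complex is thus a direct sum of complexes $\Z\xrightarrow{\pm1}\Z$.

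Therefore $\Cb$ is acyclic, and $\HFV(L)=0$ by Theorem \ref{A}. \qed

\subsection{Sutured Floer homology}\label{par:SFH}

We refer to \cite[Section 2]{Ju10} for sutured manifolds $(M,\gamma)$. Recall that $(M,\gamma)$ is \emph{balanced} if neither $M$ nor $R=R_+\cup R_-$ has a closed component and $\chi(R_+)=\chi(R_-)$. It is \emph{taut} if $M$ is irreducible and $R_\pm$ are incompressible and minimize the Thurston norm in their class in $H_2(M,\gamma)$. For balanced manifolds we write $r(M,\gamma)$, or $r(M)$, for $\dim SFH(M,\gamma;\F)$. We use the following results of Juh\'asz.

\begin{itemize}
\item[(J1)] \cite[Lemma 9.13, Proposition 9.15]{Ju06} The number $r$ is multiplicative under disjoint union and unchanged by decomposition along a product disk. We have $r(M_1\#M_2)=2r(M_1)r(M_2)$, and $r(M\#Y)=r(M)\dim\widehat{HF}(Y;\F)$ for $Y$ closed.
\item[(J2)] \cite[Proposition 9.18]{Ju06}, \cite[Theorem 1.4]{Ju08} If $M$ is irreducible, then $r(M)>0$ if and only if $(M,\gamma)$ is taut.
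\item[(J3)] \cite[Theorem 1.3, Proposition 8.6]{Ju08} Let $M'$ be obtained by decomposing $M$ along a surface $S$ without closed components. Suppose that, in each component $W$ of $R$, the closed curves of $\p S$ are parallel, coherently oriented and non-zero in $H_1(W)$. Then $r(M')\leq r(M)$. Equality holds if $M'$ is taut and $[S]=0$ in $H_2(M,\p M)$.
\end{itemize}

If $r(M_1\#M_2)>0$, then $M_1$ and $M_2$ are automatically balanced. Indeed, a product disk decomposes the sum into the disjoint union of $M_1$ and a punctured $M_2$, and a diagram of this union has no generator otherwise.

\subsection{Acyclicity implies a coherent sphere}

Suppose that $\HFV(L;\F)=0$. Then $r(M_\Theta)=0$ by \eqref{eq:dim}. If $\Theta$ is split, then $M_\Theta$ is the connected sum of the exteriors of its non-split pieces, and one of these has $r=0$ by (J1). A coherent sphere for that piece can be moved off balls containing the other pieces. So we may assume that $M_\Theta$ is irreducible. By (J2), it is not taut.

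If a suture bounds a disk in $M_\Theta$, we get a sphere which crosses $\Theta$ exactly once. A closed surface crosses $L_0$ an even number of times. So the crossing is on a rung, and the sphere is coherent.

Assume now that no suture bounds a disk. The components of $R$ are annuli and pairs of pants, whose essential simple closed curves are parallel to sutures. Hence $R$ is incompressible. Both $R_+$ and $R_-$ have norm $k$. So their class is represented by an oriented surface $\Sigma$, with boundary in the annuli $\gamma$, of norm less than $k$.

Cap off the inessential boundary curves of $\Sigma$, join adjacent oppositely oriented boundary curves by annuli, and discard closed components. This does not increase the norm, since no disk with essential boundary can occur. Now $\Sigma$ has one boundary curve, oriented as the suture, in each of the $2m+k$ annuli, and $\chi(\Sigma)>-k$. Capping with meridian disks gives a closed oriented surface $\widehat\Sigma\subset S^3$ with
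$$\chi(\widehat\Sigma)>2m.$$
Each edge of $\Theta$, oriented from white to black, crosses $\widehat\Sigma$ exactly once, always with the same sign.

The surface $\widehat\Sigma$ has more than $m$ spherical components. It meets $L_0$ in $2m$ points, an even number on each component. So one of these spheres misses $L_0$. It meets $\Theta$, because $\Sigma$ has no closed component. Hence it is coherent. This completes the proof of Theorem \ref{B}. \qed

\subsection{Consequences}

A link is a \emph{singular connected sum} at a double point if a sphere meets it only at that point, the two strands crossing the sphere transversally. They then cross it in opposite directions.

\begin{cor}\label{cor:conj}
With $\Z$ coefficients, $\HFV(L)=0$ in each of the following cases:
\begin{itemize}
\item[i)] $L$ is a singular connected sum, with any orientations of its double points;
\item[ii)] in some diagram of $L$, the crossings adjacent to the right side of some Seifert circle form a non-empty set of double points oriented like the plane;
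\item[iii)] $k\geq1$ and $L$ has a diagram all of whose crossings are double points oriented like the plane.
\end{itemize}
For $k=1$, the homology vanishes only in case i).
\end{cor}

\begin{proof}
A singular connected sum is the same thing as a coherent sphere through one double point. This gives i) and the last assertion. In case ii), push the Seifert circle slightly to its right. It then meets the projection of $\Theta$ only in the rungs of those double points, once each, with all the white ends on its left. Two disks, above and below the plane, complete it to a coherent sphere. In case iii), apply ii) to the Seifert circle through the white end of any rung.
\end{proof}

In particular, Audoux's switch morphism induces an isomorphism between the link Floer homologies of two regular links exactly when the switched crossing is nugatory.

\begin{cor}\label{cor:chord}
If the chord diagram of a singular knot has no isolated chord, then $\HFV\neq0$ for some orientation of its double points.
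\end{cor}

\begin{proof}
Consider the connected graph whose vertices are the components of $L_0$ and whose edges are the rungs. If a rung disconnected it, the two loops of the knot based at that double point would be disjoint elsewhere, and its chord would be isolated. So the graph has no bridge, and it has a strongly connected orientation \cite{Rob}. Orient the double points so that the rungs run from white to black. A coherent sphere would give a non-empty cut with all its edges in one direction, which is impossible.
\end{proof}

\section{Rank}\label{sec:rank}

For a connected balanced sutured manifold $M$, let $q(M)$ be the number of planar components of $R_+$, increased by one if $R_+$ has a non-planar component.

\begin{theo}\label{thm:sutured}
If $r(M)>0$, then $r(M)\geq2^{q(M)-1}$.
\end{theo}

Since $q(M_\Theta)=m$, the inequality of Theorem \ref{C} follows from this, Theorem \ref{B} and \eqref{eq:dim}.

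\subsection{Decompositions}

A taut sutured manifold is \emph{reduced} if every incompressible product annulus is parallel to a suture. Besides (J1)--(J3), we use the following results of D. Gabai on a connected taut balanced manifold $M$.

\begin{itemize}
\item[(G1)] \cite[Lemmas 0.4 and 0.7]{Ga87}, see also \cite[Section 2]{Ju10}. Let $\alpha\in H_2(M,\p M)$ be a class such that $\p\alpha\neq0$ and $\p\alpha$ has zero intersection number with each suture. Then $\alpha$ is represented by a groomed surface $S$ which gives a taut decomposition. For such a class, being groomed means that $\p S$ consists of curves parallel to the sutures in $\gamma$ and, in each component of $R$, of parallel, coherently oriented, non-separating closed curves. A component of $S$ with non-empty boundary also gives a taut decomposition, since a balanced manifold which can be decomposed into a taut one is taut.
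\item[(G2)] \cite[Lemma 3.12]{Ga83}, \cite[Section 2]{Ju10}. Decomposition along an incompressible product annulus preserves tautness, and its components are balanced. Finitely many such decompositions make $M$ reduced.
\item[(G3)] \cite[Section 4]{Ga83}, see \cite[Theorem 3.5]{FK}. Connected taut sutured manifolds have a complexity with values in a well-ordered set. The components obtained in (G2) have complexity at most that of $M$. If $M$ is reduced and is not a product, then a taut decomposition along a connected surface $S$ with $[\p S]\neq0$ in $H_1(\p M)$ strictly lowers the complexity.
\end{itemize}

\subsection{Adding and filling sutures}

\begin{lemme}\label{lem:double}
Let $(M,\gamma)$ be connected, balanced and irreducible. Let $c$ be a simple closed curve in a component $W$ of $R$, non-zero in $H_1(W)$. Let $\gamma_c$ be obtained from $\gamma$ by adding two sutures parallel to $c$. Then $r(M,\gamma_c)=2r(M,\gamma)$.
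\end{lemme}

\begin{proof}
Suppose first that $(M,\gamma)$ is taut. Decompose $(M,\gamma_c)$ along a copy of $W$ pushed into $M$. We get $(M,\gamma)\sqcup Q$, where $Q$ is the product $W\times I$ with the two extra sutures. Every component of $W\setminus c$ meets $\p W$. So product disks reduce $Q$ to a solid torus with four longitudinal sutures. This is the manifold of the $(2\times2)$--grid of the unknot, hence $r(Q)=2$. In particular $Q$ is taut, and (J3) gives the formula.

By (J2), it remains to show that $(M,\gamma)$ is taut whenever $(M,\gamma_c)$ is. Say $W\subset R_+$. No suture bounds a disk, for otherwise the taut manifold $(M,\gamma_c)$ would be a ball with one suture. The surface $R_-(\gamma)$ is $R_-(\gamma_c)$ minus an annulus, so it is incompressible and norm minimizing. The surface $R_+(\gamma)$ is homologous to it and has the same Euler characteristic, so it is also norm minimizing. It is incompressible, because a compression would lower its norm or produce a disk bounded by a suture.
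\end{proof}

\begin{lemme}\label{lem:annulus}
Let $M$ be connected, balanced and taut, and let $M_i$ be the components of its decomposition along an incompressible product annulus. Then
$$\prod r(M_i)\leq r(M)\qquad\text{and}\qquad\sum\big(q(M_i)-1\big)\geq q(M)-1.$$
\end{lemme}

\begin{proof}
If a boundary curve of the annulus is null-homologous in $R$, it bounds a subsurface of positive genus. Add two sutures along a non-separating curve of this subsurface. By Lemma \ref{lem:double}, this doubles both sides of the first inequality. It also makes the boundary curve homologically non-trivial. Once this is so for both boundary curves, (J3) applies.

The number $q$ counts the classes of components of $R_+$ when all the non-planar ones are put in one class. The decomposition cuts $R_+$ along a curve, and a non-planar piece comes from a non-planar component. So the classes of the $M_i$ map onto those of $M$. If there are two components $M_i$, the classes on the two sides of the curve have the same image. This gives the second inequality.
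\end{proof}

The \emph{support} of $M$ is the set of $\mathrm{Spin}^c$ structures in which $SFH(M;\F)$ is non-zero. It lies in an affine space over $H_1(M)$.

\begin{lemme}\label{lem:fill}
Let $M$ be balanced, and let $s$ be a suture which does not separate its component of $\p M$ and has infinite order in $H_1(M)$. Let $M_s$ be the balanced manifold obtained by attaching a $2$--handle along $s$. Then $r(M_s)\leq r(M)$. If $r(M_s)=0$, then no line $\mathfrak s+\Z[s]$ meets the support of $M$ in exactly one point.
\end{lemme}

\begin{proof}
Take an admissible diagram for $M$. Capping the boundary circle $s$ by a disk with a marked point $z$ gives a diagram for $M_s$. For a suitable orientation of $s$, a domain from $x$ to $y$ with multiplicity $j$ at $z$ satisfies $\mathfrak s(x)-\mathfrak s(y)=j[s]$ in $H_1(M)$. In particular periodic domains avoid $z$, and the new diagram is admissible. Its complex splits as a direct sum over the lines $\mathfrak s+\Z[s]$. Each summand is filtered by the position on the line, and the graded pieces are the complexes of $M$ in the individual $\mathrm{Spin}^c$ structures. Both assertions follow from the spectral sequence.
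\end{proof}

\subsection{Graph-like manifolds}

Let $\Lambda\subset H_1(\p M;\Q)$ be the span of the sutures, and let $K$ be the kernel of $H_1(\p M;\Q)\to H_1(M;\Q)$. We call $M$ \emph{graph-like} if all components of $R$ are planar and $K\cap\Lambda=0$.

If $M$ is not graph-like, then $K\cap\Lambda^\perp\neq0$, where $\perp$ refers to the intersection form. Indeed $\Lambda\subset\Lambda^\perp$, which settles the case $K\cap\Lambda\neq0$. If $R$ is not planar, then $\Lambda^\perp\neq\Lambda$, so that $\dim\Lambda^\perp>\frac12b_1(\p M)=\dim K$. Thus \emph{a manifold which is not graph-like has a class $\alpha$ as in} (G1).

Let $M$ be graph-like. Let $\Gamma$ be the bipartite graph whose vertices are the components of $R$ and whose edges are the sutures. As $M$ is balanced, $\Gamma$ has $2q(M)$ vertices. The sutures outside a maximal forest of $\Gamma$ are independent in $H_1(\p M;\Q)$, hence in $H_1(M;\Q)$. In particular Lemma \ref{lem:fill} applies to every suture $s$ which is not a bridge of $\Gamma$. For such a suture, $q(M_s)=q(M)$. Moreover $M_s$ is graph-like, because its $\Lambda$ and its $H_1$ are the quotients of those of $M$ by $[s]$.

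\subsection{Proof of Theorem \ref{thm:sutured}}

We use induction on $r$. Fix $r_0\geq1$ and assume the theorem whenever $r<r_0$. Let $0<r(M)\leq r_0$.

We have $q(M_1\#M_2)\leq q(M_1)+q(M_2)$. By \S\ref{par:SFH}, the inequality for $M$ therefore follows from the inequalities for its irreducible summands with boundary. These are taut, satisfy $r\leq r_0$, have no more sutures than $M$, and are graph-like if $M$ is. So in both steps below we may take $M$ to be taut.

\medskip
\noindent\emph{Step 1: $M$ is graph-like.} We use a second induction, on the number of sutures. If $\Gamma$ has a univalent vertex, then $R$ has a disk component. The taut manifold $M$ is then a ball with one suture, and $q(M)=1$. Assume that there is no univalent vertex.

Suppose that $\Gamma$ has a bivalent vertex in a component with more than two edges. Remove its two sutures. The result $M'$ is balanced and $q(M')\geq q(M)-1$. The core of the annulus between the removed sutures is homologically non-trivial in the new $R$, since it is either non-separating or has sutures on both sides. By Lemma \ref{lem:double} and the induction on $r$,
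$$r(M)=2r(M')\geq2^{q(M)-1}.$$

Otherwise, each component of $\Gamma$ is a cycle of length two or has all its valences at least three. In both cases its first Betti number is at least half its number of vertices. Hence $b=b_1(\Gamma)\geq q(M)$. Let $s_1,\dots,s_b$ be the sutures outside a maximal forest.

If $r(M_{s_i})>0$ for some $i$, then Lemma \ref{lem:fill} and the induction on the number of sutures give
$$r(M)\geq r(M_{s_i})\geq2^{q(M)-1}.$$
If not, choose a coset of $\Z[s_1]\oplus\dots\oplus\Z[s_b]$ which meets the support. By Lemma \ref{lem:fill}, the intersection is a non-empty subset of $\Z^b$ which meets no line parallel to an axis in exactly one point. Such a set has at least $2^b$ elements. This follows by induction on $b$, since at least two of its slices $\{x_b=\text{constant}\}$ are non-empty and have the same property. So $r(M)\geq2^b\geq2^{q(M)}$.

\medskip
\noindent\emph{Step 2: $M$ is arbitrary.} We use a second induction, on the complexity of (G3). By (G2), (G3) and Lemma \ref{lem:annulus}, we may assume that $M$ is reduced. If it is a product, then $q(M)=1$. If it is graph-like, Step 1 applies.

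Otherwise, take a surface given by (G1), and a component $S$ of it with $[\p S]\neq0$. It is non-separating. Decomposing along $S$ gives a connected taut balanced manifold $M'$ of smaller complexity, and $r(M')\leq r(M)$ by (J3).

A planar surface contains no non-separating closed curve. So $S$ misses the planar components of $R_+$, and they remain components of $R_+(M')$. The positive copy of $S$ lies in a further component. Hence $q(M')\geq q(M)$, and
$$r(M)\geq r(M')\geq2^{q(M')-1}\geq2^{q(M)-1}.$$
This completes the proof. \qed

\subsection{Sharpness}

Let $k\geq2$. Consider the closure of the braid on two strands which has $k$ double points followed, if $k$ is even, by one regular crossing. It is a singular knot. Orient its double points like the plane, except for one of them if $k$ is odd. By \eqref{eq:dim}, we have to show that $r(M_\Theta)=2^{m-1}$.

By Lemma \ref{lem:double}, contracting the two edges at a bivalent vertex with distinct neighbors halves $r$, and it lowers $m$ by one. Replacing two edges which bound a bigon by a single edge is a product disk decomposition, and changes neither $r$ nor $m$. These moves reduce $\Theta$ to an unknotted circle with two vertices if $k$ is even, and with four vertices if $k$ is odd. There $(m,r)$ equals $(1,1)$ and $(2,2)$ respectively. Hence $r(M_\Theta)=2^{m-1}$ and $\dim\HFV(L;\F)=2^k$.

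Adding a split unknot raises $m$ and $\ell$ by one and doubles $r$, by (J1). This gives equality for all $\ell$, and completes the proof of Theorem \ref{C}. \qed

\section*{Conclusion}

Theorem \ref{B} holds over $\Z$, but Theorem \ref{C} is proved only over $\F$. We do not know whether the same bound holds in every characteristic. Theorem \ref{A} describes the version in which all decorations are blocked, and it would be interesting to describe Audoux's filtered complex in terms of $\Theta$ as well. Finally, sutured Floer homology is graded by $H_1(M_\Theta)$, which refines the Alexander grading. One may ask which surfaces the extreme Alexander degrees of $\HFV$ detect, and whether they account for the asymmetry observed in \cite[Appendix C]{These} for a singularization of the knot $9_{44}$.

\end{document}
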